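# A short proof of the gradient estimate for nonlocal minimal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabré and Cozzi proved that a nonlocal minimal graph of order $s$ over a ball of $\mathbb R^n$ is smooth, with gradient bounded by the power $n+1+s$ of its oscillation. We give a short proof under the same hypotheses and with the same exponent. It uses no Jacobi operator, no analysis on the surface, no perimeter or singular-set estimate, and no iteration. We show that the distance between two nested minimizers is bounded below by the weighted volume between them, and apply this to a subgraph and its vertical translates.

## 1. Introduction

Let $n\ge1$, $N=n+1$ and $s\in(0,1)$. All sets are measurable. Balls in $\mathbb R^N$ and $\mathbb R^n$ are written $B_r(x)$ and $B'_r$. The letters $c,C$ denote positive constants depending only on $n$. Put

$$I(S,S')=\int_S\int_{S'}\frac{dz\,dy}{|y-z|^{N+s}},\qquad \operatorname{Per}_s(E;\Omega)=I(E\cap\Omega,E^c)+I(E\setminus\Omega,\Omega\setminus E).$$

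A set $E\subset\mathbb R^N$ is *$s$-minimal* in a bounded open set $\Omega$ if $\operatorname{Per}_s(E;\Omega)$ is finite and is least among sets that agree with $E$ outside $\Omega$. For unbounded $\Omega$, this is required in every open set compactly contained in $\Omega$.

Let $\operatorname{spt}E$ be the closed set of points all of whose neighbourhoods meet $E$ in positive measure. It contains almost every point of $E$. We use the usual measure-theoretic convention $\partial E=\operatorname{spt}E\cap\operatorname{spt}E^c$.

**Theorem 1 (gradient estimate).** *Let $r,R>0$, and let $u:\mathbb R^n\to\mathbb R$ be measurable with $M=\operatorname{osc}_{B'_r}u<\infty$. Suppose that $E=\{x_N<u(x')\}$ is $s$-minimal in $B'_{r+R}\times\mathbb R$. Then, after modification on a null set, $u\in C^\infty(B'_r)$ and*

$$\|\nabla u\|_{L^\infty(B'_r)}\le \frac{C}{s(1-s)}\,\frac{(R+r+M)^{n+1+s}}{r^n\,R^{1+s}}.$$

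The choice $R=r$ is the main theorem of Cabré and Cozzi [CC, Theorem 1.1]:

$$\|\nabla u\|_{L^\infty(B'_r)}\le \frac{C}{s(1-s)}\Big(1+\frac{\operatorname{osc}_{B'_r}u}{r}\Big)^{n+1+s}.$$

For entire minimal graphs, the choice $R=r+M$ gives their improved exponent $n$ [CC, Theorem 1.2].

### Previous work

The proof in [CC] derives a truncated Jacobi inequality for the vertical component of the normal. It then proves a fractional Sobolev inequality on the surface and obtains a weak Harnack inequality by Moser iteration. It also needs the perimeter bound of Cinti, Serra and Valdinoci [CSV], the singular-set estimate of Savin and Valdinoci [SV], and a capacity argument. I know of no other proof of the full theorem.

Recently Xu [X] proved an exponential gradient bound, uniform as $s\uparrow1$, for smooth graphs with $n\ge2$ and $s$ near $1$. That proof avoids the Sobolev inequality on the surface. It still uses the Jacobi inequality and the perimeter bound, and it does not give the polynomial estimate.

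### What is new

We deduce Theorem 1 in a few lines from the following estimate, which to my knowledge is new.

**Theorem 2 (separation estimate).** *Let $E\subset F\subset\mathbb R^N$ both be $s$-minimal in $B_R(p)$, and let $p\in\operatorname{spt}F^c$. Then*

$$\operatorname{dist}(p,\operatorname{spt}E)\ \ge\ c\,s(1-s)\,R^{1+s}\int_{F\setminus E}\frac{dz}{(R+|z-p|)^{N+s}}.$$

In particular, if $p\in\partial E\cap\partial F$, then $E=F$ almost everywhere, even when $p$ is a singular point. This is the strict maximum principle of Dipierro, Savin and Valdinoci [DSV2], whose proof uses a blow-up analysis and the Harnack inequality of [CC].

The idea is to thicken $E$ by a variable radius $\varepsilon\zeta^2$, where $\zeta$ is a cutoff. This raises the nonlocal mean curvature by at most $O(\varepsilon)$, however irregular $E$ is. Adding $F\setminus E$ lowers the curvature by a multiple of the integral in Theorem 2. If the second effect dominates, the thickened set cannot protrude from $F$, because adding the protruding part to $F$ would decrease its $s$-perimeter.

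The argument borrows three ideas.

- Deformation by a variable radius goes back to Korevaar [K] and Caffarelli [Caf]; see also De Silva and Jerison [DJ]. Lemma 4 adapts Caffarelli's device of making the deformation conformal to first order. Constant radii appear in the nonlocal setting in [CRS, DSV1].
- Gaining from the tail of the kernel is the method of Silvestre [S] and Ros-Oton and Serra [RS] for equations in flat space.
- The antisymmetry in Step 3 of Section 4 is that of the nonlocal calibrations of Cabré [Cab] and Pagliari [P].

### Results used without proof

We quote three facts, all of which predate [CC] and are also used there. Let $E$ be $s$-minimal in $\Omega$.

**(D) Density estimate** [CRS, Theorem 4.1]. There is $c_0=c_0(n,s)>0$ such that $|E\cap B_\rho(x)|\ge c_0\rho^N$ whenever $x\in\partial E$ and $B_\rho(x)\subset\Omega$.

**(EL) Euler–Lagrange inequality** [CRS, Theorem 5.1, applied to $E^c$]. If $x\in\partial E\cap\Omega$ lies on the boundary of an open ball disjoint from $E$, then

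$$\liminf_{\delta\downarrow0}\int_{|z-x|>\delta}\frac{\chi_E(z)-\chi_{E^c}(z)}{|z-x|^{N+s}}\,dz\ge0.$$

**(FV) Lipschitz implies smooth** [FV, Theorem 1.1]. If $\partial E\cap\Omega$ is locally a Lipschitz graph, then it is a $C^\infty$ hypersurface.

We use (D) only to justify a limit, so $c_0$ does not enter the estimates. As in [CC], we use (FV) only after the Lipschitz bound has been proved.

## 2. Densities in balls

Define

$$\theta_S(y,\rho)=\frac{|S\cap B_\rho(y)|}{|B_\rho|},\qquad d\mu(\rho)=(N+s)\,|B_1|\,\frac{d\rho}{\rho^{1+s}},$$

and let $K_\delta(y,z)=\max\{|y-z|,\delta\}^{-N-s}$. By Tonelli's theorem,

$$\int_\delta^\infty\theta_S(y,\rho)\,d\mu(\rho)=\int_S K_\delta(y,z)\,dz\qquad(\delta\ge0).\tag{1}$$

Direct integration gives

$$\int_0^\infty\min\{\rho/\ell,1\}\,d\mu(\rho)\le\frac{C\,\ell^{-s}}{s(1-s)}\qquad(\ell>0).\tag{2}$$

Nearby balls have nearby densities:

$$\theta_S(x,\rho')\le\theta_S(y,\rho)+2^N\kappa,\qquad\text{where }\ \kappa=\frac{|x-y|+|\rho'-\rho|}{\rho}.\tag{3}$$

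To see this we may assume $\kappa\le1$. Since $B_{\rho'}(x)\subset B_{(1+\kappa)\rho}(y)$ and $\rho'\ge(1-\kappa)\rho$, we have

$$(1-\kappa)^N\theta_S(x,\rho')\le\theta_S(y,\rho)+(1+\kappa)^N-1.$$

Now use $\theta_S\le1$ and $(1+\kappa)^N-(1-\kappa)^N\le2^N\kappa$.

The next lemma restates (EL) in this notation.

**Lemma 3.** *Let $E$ and $x$ be as in (EL), with an exterior ball of radius $\ell$. Then for every $\delta>0$,*

$$\int_\delta^\infty\Big(\theta_E(x,\rho)-\frac12\Big)d\mu\ \ge\ -C\int_0^\delta\min\{\rho/\ell,1\}\,d\mu.$$

*Proof.* Let $P$ be the half-space that is tangent to the ball at $x$ and disjoint from it. All densities in this proof are taken at $(x,\rho)$.

The set $(E\setminus P)\cap B_\rho(x)$ lies within distance $\rho^2/(2\ell)$ of $\partial P$. Hence $\theta_{E\setminus P}\le C\min\{\rho/\ell,1\}$, which is $\mu$-integrable by (2).

The integrals in (EL) vanish when $E$ is replaced by $P$. Subtracting them and using (1) with $\delta=0$, we obtain

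$$\int_0^\infty\theta_{P\setminus E}\,d\mu\le\int_0^\infty\theta_{E\setminus P}\,d\mu<\infty.$$

Since $\theta_E-\frac12=\theta_{E\setminus P}-\theta_{P\setminus E}$, the integral in the statement is at least $-\int_0^\delta\theta_{E\setminus P}\,d\mu$. ∎

## 3. Thickening by a variable radius

In this section $E$ is any nonempty measurable set. On the unit ball $B=B_1(0)$ define

$$\zeta(y)=\frac{1-|y|^2}{2},\qquad d(y)=\operatorname{dist}(y,E),\qquad g(y)=\frac{d(y)}{\zeta(y)^2}.$$

Note that $\zeta(y)\le\min\{\frac12,\,1-|y|\}$.

**Lemma 4.** *Let $y\in B$ satisfy $0<\gamma:=g(y)\le\frac12$. Let $x\in\overline E$ satisfy $|x-y|=d(y)$, and put*

$$V=E\cup\{z\in B:\ g(z)<\gamma\}.$$

*Then there is $\lambda\in[\frac12,\frac32]$ such that*

$$\theta_E(x,\lambda\rho)\le\begin{cases}\theta_V(y,\rho)+C\gamma\rho&\text{for all }0<\rho<1,\\[2pt] \theta_E(y,\rho)+C\gamma&\text{for all }\rho\ge1.\end{cases}$$

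*Proof.* Put $a=\zeta(y)$, so that $x=y+\gamma a^2e$ for a unit vector $e$. Set

$$q=\nabla(\gamma\zeta^2)(y)=-2\gamma a\,y,\qquad\lambda=|e+q|.$$

Then $|\lambda-1|\le|q|\le2\gamma a\le\frac12$.

*Radii $\rho\ge a/4$.* Here

$$\frac{|x-y|}{\rho}+|\lambda-1|\le6\gamma a\le24\gamma\min\{\rho,1\}.$$

The claim follows from (3) and $E\subset V$.

*Radii $\rho<a/4$.* Here $\rho<1$ and $B_\rho(y)\subset B$. Choose a two-dimensional subspace $\Pi$ containing $e$ and $q$. Let $Q$ be the rotation of $\Pi$ taking $(e+q)/\lambda$ to $e$, extended by the identity on $\Pi^\perp$. Then $L=\lambda Q$ satisfies

$$(L-\mathrm{Id})^{\mathsf T}e=q,\qquad\|L-\mathrm{Id}\|\le|q|.\tag{4}$$

The identity holds by construction. For the norm bound, note that on $\Pi\cong\mathbb C$ the map $(L-\mathrm{Id})^{\mathsf T}$ is multiplication by a complex number. That number has modulus $|q|$, because $e$ is sent to $q$. On $\Pi^\perp$ the map is multiplication by $\lambda-1$.

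Consider the similarity

$$T(y+h)=\tilde x+Lh,\qquad\tilde x=x-5\gamma\rho^2e,$$

which maps $B_\rho(y)$ onto $B_{\lambda\rho}(\tilde x)$. We claim that

$$|Tz-z|<\gamma\,\zeta(z)^2\qquad\text{for all }z=y+h\in B_\rho(y).\tag{5}$$

Write $Tz-z=be+w$, where

$$b=\gamma(a^2-5\rho^2)\ge\gamma a^2/2,\qquad w=(L-\mathrm{Id})h.$$

By (4), $e\cdot w=q\cdot h$ and $|w|\le2\gamma a\rho$, so $|w|^2/(2b)\le4\gamma\rho^2$. Therefore

$$|be+w|\le\frac{b^2+|be+w|^2}{2b}=b+e\cdot w+\frac{|w|^2}{2b}\le\gamma a^2+q\cdot h-\gamma\rho^2.$$

On the other hand, $\zeta(z)-a=-y\cdot h-|h|^2/2$, so

$$\gamma\zeta(z)^2\ge\gamma a^2+2\gamma a\big(\zeta(z)-a\big)=\gamma a^2+q\cdot h-\gamma a|h|^2.$$

Since $a|h|^2<\rho^2$, this proves (5).

By (5), if $z\in B_\rho(y)$ and $Tz\in E$, then $g(z)<\gamma$, so $z\in V$. Similarities preserve ratios of volumes, hence $\theta_E(\tilde x,\lambda\rho)\le\theta_V(y,\rho)$. Finally, $|x-\tilde x|=5\gamma\rho^2$, so (3) gives

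$$\theta_E(x,\lambda\rho)\le\theta_E(\tilde x,\lambda\rho)+C\gamma\rho\le\theta_V(y,\rho)+C\gamma\rho.\qquad∎$$

## 4. Proof of Theorem 2

By translation and scaling, assume $p=0$ and $R=1$. If $E$ is null, the distance is infinite and there is nothing to prove. Otherwise, remove a null set from $E$ so that $\overline E=\operatorname{spt}E$. We use the notation of Section 3 and put

$$\tau=\int_{F\setminus E}\frac{dz}{(1+|z|)^{N+s}}.$$

Since $g(0)=4d(0)$, we must show that $s(1-s)\tau\le Cg(0)$. This is clear if $g(0)\ge\frac12$, because $\tau\le C/s$. It therefore suffices to prove

$$\tau\le\frac{C\varepsilon}{s(1-s)}\qquad\text{whenever }g(0)<\varepsilon<\tfrac12.\tag{6}$$

Fix such an $\varepsilon$ and partition $\mathbb R^N$ into the three sets

$$F,\qquad A=\{y\in B\setminus F:\ g(y)<\varepsilon\},\qquad G=(F\cup A)^c.$$

Since $g$ is continuous and $0\in\operatorname{spt}F^c$, we have $|A|>0$. By the definition of $\operatorname{Per}_s$,

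$$\operatorname{Per}_s(F\cup A;B)+I(A,F)=\operatorname{Per}_s(F;B)+I(A,G),$$

and $I(A,F)\le\operatorname{Per}_s(F;B)$. The minimality of $F$ thus gives

$$I(A,F)<\infty,\qquad I(A,F)\le I(A,G).\tag{7}$$

**Step 1: $d^{-s}$ is integrable on $A$.** Almost every $y\in A$ lies in $\operatorname{spt}E^c$. For such $y$, a nearest point $x\in\overline E$ belongs to $\partial E$, and

$$|x-y|=d(y)<\tfrac12\zeta(y)^2\le\tfrac14(1-|y|).$$

If $d(y)<\rho<\frac12(1-|y|)$, then $B_\rho(x)\subset B_{2\rho}(y)\subset B$. So (D) and $E\subset F$ give

$$\int_F\frac{dz}{|y-z|^{N+s}}\ge c_0\,2^{-N-s}\rho^{-s}.$$

Let $\rho\downarrow d(y)$ and integrate over $A$. By (7), $\int_Ad^{-s}<\infty$. In particular, $d>0$ almost everywhere on $A$.

**Step 2: a pointwise inequality.** Fix $y\in A$ with $d(y)>0$. Take $x,\lambda,V$ as in Lemma 4, and put

$$A_y=\{z\in A:\ g(z)<g(y)\}.$$

We have $V\subset F\cup A_y$ and $\theta_E=\theta_F-\theta_{F\setminus E}$. So Lemma 4 gives, for every $\rho>0$,

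$$\theta_E(x,\lambda\rho)+\chi_{[1,\infty)}(\rho)\,\theta_{F\setminus E}(y,\rho)\le\theta_{F\cup A_y}(y,\rho)+C\varepsilon\min\{\rho,1\}.\tag{8}$$

Subtract $\frac12$ from both sides and integrate over $(\delta,\infty)$ with respect to $\mu$, where $0<\delta<1$.

For the first term, the ball $B_{d(y)}(y)$ is disjoint from $E$ and has $x\in\partial E\cap B$ on its boundary. Lemma 3 gives

$$\int_\delta^\infty\Big(\theta_E(x,\lambda\rho)-\frac12\Big)d\mu=\lambda^s\int_{\lambda\delta}^\infty\Big(\theta_E(x,\rho)-\frac12\Big)d\mu\ge-\omega_\delta(y),$$

where

$$\omega_\delta(y)=C\int_0^{2\delta}\min\{\rho/d(y),1\}\,d\mu.$$

The second term contributes at least $\tau$, by (1) and $\max\{|y-z|,1\}\le1+|z|$. Applying (1) and (2) to the right side of (8), we obtain

$$\tau\le\frac{C\varepsilon}{s(1-s)}+\omega_\delta(y)+\frac12\int_{\mathbb R^N}\big(\chi_F-\chi_G+\chi_{A_y}-\chi_{A\setminus A_y}\big)(z)\,K_\delta(y,z)\,dz.\tag{9}$$

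This holds for almost every $y\in A$, and it no longer involves $x$ or $\lambda$.

**Step 3: integration over $A$.** The kernel $K_\delta$ is symmetric and integrable on $A\times\mathbb R^N$. For $y,z\in A$,

$$\chi_{A_y}(z)-\chi_{A\setminus A_y}(z)\le\operatorname{sgn}\big(g(y)-g(z)\big),$$

with $\operatorname{sgn}0=0$. The right side is antisymmetric, so its integral against $K_\delta$ over $A\times A$ is zero. Integrating (9) over $A$ therefore yields

$$\Big(\tau-\frac{C\varepsilon}{s(1-s)}\Big)|A|\le\int_A\omega_\delta+\frac12\Big(\iint_{A\times F}K_\delta-\iint_{A\times G}K_\delta\Big).$$

Let $\delta\downarrow0$. By (2), $\omega_\delta\to0$ wherever $d>0$, and $\omega_\delta\le Cd^{-s}/(s(1-s))$. Step 1 and dominated convergence give $\int_A\omega_\delta\to0$.

By monotone convergence and (7), the last bracket tends to $I(A,F)-I(A,G)\in[-\infty,0]$. Since $|A|>0$, this proves (6). ∎

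## 5. Proof of Theorem 1

If $x'\in B'_r$ is a Lebesgue point of $u$, then every neighbourhood of $(x',u(x'))$ meets both $E$ and $E^c$ in positive measure. Hence $(x',u(x'))\in\partial E$.

Let $x',y'\in B'_r$ be Lebesgue points with $t=u(x')-u(y')>0$, and put

$$F=E+te_N,\qquad p=(y',u(y')+t)=(y',u(x')).$$

Then $E\subset F$ and $p\in\partial F$. Both sets are $s$-minimal in $B_R(p)$, since this ball is compactly contained in $B'_{r+R}\times\mathbb R$. Moreover, $\operatorname{dist}(p,\operatorname{spt}E)\le|x'-y'|$.

The set $F\setminus E$ contains

$$\{z:\ z'\in B'_r,\ \ u(z')\le z_N<u(z')+t\},$$

which has measure $t\,|B'_r|$. Each of its points satisfies

$$-M\le u(z')-u(x')\le z_N-p_N<u(z')-u(y')\le M,$$

and so $|z-p|\le2r+M$. Theorem 2 now gives

$$|x'-y'|\ \ge\ c\,s(1-s)\,\frac{R^{1+s}\,r^n}{(R+2r+M)^{n+1+s}}\,\big(u(x')-u(y')\big).$$

Thus $u$ agrees almost everywhere in $B'_r$ with a Lipschitz function that satisfies the stated bound.

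The graph of this function is $\partial E\cap(B'_r\times\mathbb R)$, which is a smooth hypersurface by (FV). A Lipschitz graph has no vertical tangent plane, so the function is $C^\infty$ by the implicit function theorem. ∎
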